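# The cohomology ring of $\overline M_{0,0}(\mathbb P^\infty,3)$ from two degenerate cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Behrend and O'Halloran's theorem on the cohomology of the space of degree 3 stable maps to $\mathbb P^\infty$. The ring is read off from the torus weights of two curves, a chain of three lines and a star of three lines. The same weights compute the localization map in their theorem and show that it is injective.

## 1. Introduction

We work over $\mathbb C$. Let $X_n=\overline M_{0,0}(\mathbb P^n,3)$ be the stack of stable maps. We write a stable map as $(C,L,s_0,\dots,s_n)$, where the sections $s_\nu$ generate the line bundle $L$. Let $E_m$ be the vector bundle of rank $3m+1$ with fibre $H^0(C,L^m)$. Put $H^k(X_\infty)=\varprojlim_n H^k(X_n)$, and give $H^{2p}$ degree $p$.

Define graded rings
$$R=\frac{\mathbb Q[b,\sigma_1,\sigma_2,\rho,\tau,\sigma_3]}{(\tau^2-\rho\sigma_2,\ \tau\sigma_3,\ \rho\sigma_3)},\qquad
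A=\frac{\mathbb C[b,q_1,q_2,q_3,\ell_1,\ell_2,\ell_3]}{(q_1\ell_1,\ q_2\ell_2,\ q_3\ell_3)}.$$
The generators of $R$ have degrees $1,1,2,2,2,3$, and those of $A$ have degree 1. Read the index $i$ modulo 3, put $\theta_i=q_{i-1}-q_{i+1}$, and consider the polynomials
$$\begin{gathered}
b,\qquad \sigma_1=\sum\ell_i,\qquad \sigma_2=\sum\ell_i^2-2\sum_{i<j}\ell_i\ell_j,\\
\rho=\sum q_i^2-2\sum_{i<j}q_iq_j,\qquad \tau=\sum\ell_i\theta_i,\qquad \sigma_3=\ell_1\ell_2\ell_3 .
\end{gathered}\tag{1}$$

**Theorem** (Behrend–O'Halloran [BO, Theorem 4.15]).

**(A)** *There is an isomorphism $R\cong H^*(X_\infty;\mathbb Q)$ sending the generators to polynomials in the Chern classes of $E_1,E_2,E_3$. It induces $R_p\cong H^{2p}(X_n;\mathbb Q)$ for $p<n$.*

**(B)** *We have $\mathbb H^0(T_\infty,K_V)=A$. The canonical map $\Phi:H^*(X_\infty;\mathbb C)\to\mathbb H^0(T_\infty,K_V)$ is injective and sends the six generators to the polynomials (1).*

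The chart $T$, the Koszul complex $K_V$ and the map $\Phi$ are defined in §3.1. In [BO], part (A) is stated over $\mathbb C$.

### Previous proofs

- Behrend and O'Halloran construct a chart by blowing up a family of curves, find a vector field on it using deformation theory, and compute Chern classes from its action on $E_m$. They conclude using the Betti numbers of Getzler and Pandharipande [GP] and a Macaulay 2 computation.
- Mustaţă and Mustaţă [MM] describe the cohomology of $\overline M_{0,0}(\mathbb P^n,d)$ as the invariants of an extended tautological ring, building on their theory of intermediate moduli spaces. They recover the presentation for $d=3$.
- Kiem and Moon [KM] obtain an equivalent presentation by relating $X_n$ to a GIT quotient through three blow-ups and two blow-downs.

### What is new

The contribution is the proof. Its main point is that restriction to the automorphism tori of two curves detects all of $H^*(X_\infty)$.

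This proves (A) in §2, with no chart, vector field, birational geometry, previously known Betti numbers or computer algebra. Stabilization in $n$ comes out of the same argument.

Part (B) mentions a chart and a vector field, so these appear in §3. We find the vector field by comparing poles in one identity. Its action on $E_m$ is triangular at each point, with the weights of §2 on the diagonal.

No result of [BO] is assumed. From that paper I take the choice of generators, the coordinates on the chart, and the idea of finishing with a dimension count. Computing with the stabilizers of strata goes back to Atiyah and Bott [AB]. It was used by Pandharipande [P] for maps with smooth domain and by Fulghesu [F] for nodal rational curves. The weight calculation is the usual one from [K].

### Standard facts used

1. The stack $X_n$ is smooth, proper and Deligne–Mumford, of dimension $4n$, with projective coarse space. The locus where $C$ has exactly $j$ nodes is smooth of codimension $j$ [BM, FP].
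2. Let $G$ be a linear algebraic group, possibly disconnected, with maximal torus $S$ and Weyl group $W=N_G(S)/Z_G(S)$. Then $H^*(BG;\mathbb Q)=H^*(BS;\mathbb Q)^W$, and $H^*(BS;\mathbb Q)$ is the symmetric algebra on the rational characters of $S$ (Borel).
3. If $Y$ is an invariant open subset of a representation of $G$ with complement of codimension at least $n$, then $H^k([Y/G])=H^k(BG)$ for $k\le 2n-2$.

We also use the Gysin sequence. Part (B) additionally uses Zariski's main theorem, the Hodge decomposition for projective orbifolds, and Atiyah's description of Chern classes [At].

## 2. Proof of (A)

Cohomology in this section has rational coefficients.

### 2.1. The ring $R$

Specialize (1) first to $q=(0,0,u)$, $\ell_3=0$, and then to $q=0$. We call the results the chain row and the star row.

| | $b$ | $\sigma_1$ | $\sigma_2$ | $\rho$ | $\tau$ | $\sigma_3$ |
|---|---|---|---|---|---|---|
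| chain | $b$ | $\ell_1+\ell_2$ | $(\ell_1-\ell_2)^2$ | $u^2$ | $u(\ell_1-\ell_2)$ | $0$ |
| star | $b$ | $\sum\ell_i$ | $(\sum\ell_i)^2-4\sum_{i<j}\ell_i\ell_j$ | $0$ | $0$ | $\ell_1\ell_2\ell_3$ |

Both rows satisfy the relations of $R$, so they define a homomorphism
$$\epsilon:R\longrightarrow B:=\mathbb Q[b,u,\ell_1,\ell_2]\times\mathbb Q[b,\ell_1,\ell_2,\ell_3].$$
Put $h=1/\big((1-t)^2(1-t^2)\big)$.

**Lemma 1.** *The map $\epsilon$ is injective, and $R$ has Hilbert series*
$$h\cdot\Big(\frac{1+t^2}{1-t^2}+\frac{t^3}{1-t^3}\Big).\tag{2}$$

*Proof.* The relations show that $R$ is spanned over $\mathbb Q[b,\sigma_1,\sigma_2]$ by $\rho^i,\tau\rho^i$ $(i\ge0)$ and $\sigma_3^j$ $(j\ge1)$. Suppose that $\epsilon$ kills a linear combination of these elements.

In the chain row, $\sigma_3=0$, and $b,\sigma_1,\sigma_2$ are algebraically independent and do not involve $u$. The elements $\rho^i,\tau\rho^i$ have distinct degrees $2i,2i+1$ in $u$, so their coefficients vanish. In the star row, $b,\sigma_1,\sigma_2,\sigma_3$ are algebraically independent, so the remaining coefficients vanish.

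Thus $\epsilon$ is injective and the spanning set is a basis, which gives (2). ∎

### 2.2. Four strata

In a stable map of degree 3, a contracted component has at least three branches attached, each of positive degree. So there are exactly four types of pair $(C,L)$, distinguished by the number $j$ of nodes:

- $j=0$: a smooth curve of degree 3;
- $j=1$: two components, of degrees 2 and 1;
- $j=2$: the **chain** of three components of degree 1;
- $j=3$: the **star**, a contracted component with three tails of degree 1.

Each component has at most three nodes, and $L$ is determined by its degrees on the components. Hence each type is a single isomorphism class, and families of constant type are étale locally trivial. The stratum with $j$ nodes is therefore $[Y_j/G_j]$, where $G_j=\operatorname{Aut}(C,L)$ and $Y_j\subset H^0(C,L)^{n+1}$ is the set of tuples without a common zero.

Since $L$ is globally generated, vanishing at a given point of $C$ imposes $n+1$ conditions on a tuple. So the complement of $Y_j$ has codimension at least $n$, and Fact 3 applies.

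The group $G_j$ is an extension by the scalars $\mathbb G_m$ of the group of degree-preserving automorphisms of $C$. The automorphisms of a component fixing $0,1,2,3$ nodes form the groups $PGL_2$, $\mathbb G_a\rtimes\mathbb G_m$, $\mathbb G_m$, $1$. Thus a maximal torus $S_j\subset G_j$ has rank $2,3,4,4$ for $j=0,1,2,3$.

The fixed locus of $S_j$ in $C$ also has $2,3,4,4$ connected components. The weights of $L$ on them form a basis of the rational characters, and the Weyl group permutes this basis. For the chain and the star we name the weights as follows:
$$\begin{aligned}
\text{chain, in order along }C:&\quad b+3u+\ell_1,\quad b+u,\quad b-u,\quad b-3u+\ell_2;\\
\text{star, centre first}:&\quad b,\quad b+\ell_1,\quad b+\ell_2,\quad b+\ell_3 .
\end{aligned}\tag{3}$$
This identifies $H^*(BS_2)\times H^*(BS_3)$ with $B$.

**Lemma 2.** *For $k\le 2n-2$, the group $H^k(X_n)$ vanishes if $k$ is odd, and has dimension at most $\dim R_p$ if $k=2p$.*

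*Proof.* Fact 2 gives the following table.

| $j$ | Action of the Weyl group | Hilbert series of $H^*(BG_j)$ |
|---|---|---|
| 0 | swaps the two weights | $h\,(1-t)$ |
| 1 | trivial on the three weights | $h\,(1+t)$ |
| 2 | fixes $b,\ \ell_1+\ell_2$ and negates $u,\ \ell_1-\ell_2$ | $h\,(1+t^2)/(1-t^2)$ |
| 3 | fixes $b$ and permutes the $\ell_i$ | $h/(1-t^3)$ |

In the stated range, the Gysin sequences give $\dim H^k(X_n)\le\sum_j\dim H^{k-2j}(BG_j)$. The right side vanishes for odd $k$. For $k=2p$ it is the coefficient of $t^p$ in
$$h\cdot\Big((1-t)+t(1+t)+t^2\,\frac{1+t^2}{1-t^2}+\frac{t^3}{1-t^3}\Big),$$
and this series equals (2). ∎

### 2.3. Restriction to the chain and the star

By Fact 3, pulling back to $[Y_2/S_2]$ and $[Y_3/S_3]$ gives maps
$$\operatorname{res}:H^{2p}(X_n)\to B_p\qquad(p<n),$$
which are multiplicative in this range. The Chern roots of $E_m$ restrict to the weights of $H^0(C,L^m)$.

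On a component of degree 1 with weights $\alpha,\beta$ at its fixed points, the sections of $L^m$ have weights $(m-j)\alpha+j\beta$ for $0\le j\le m$. Gluing at a node removes one copy of the weight at that node. By (3), the weights of $H^0(C,L^m)$, **after subtracting $mb$**, are
$$\begin{aligned}
\text{chain:}&\quad (m-2j)u\ \ (0\le j\le m),\\
&\quad (m+2j)u+j\ell_1,\quad -(m+2j)u+j\ell_2\ \ (1\le j\le m);\\
\text{star:}&\quad 0,\qquad j\ell_1,\ j\ell_2,\ j\ell_3\ \ (1\le j\le m).
\end{aligned}\tag{4}$$

Let $w$ run over the Chern roots of $E_m$, and put $N_m=\sum_w(w-mb)^2$. Let $e_3$ be the third elementary symmetric function of the four elements $w-b$ for $E_1$. From (4), the following identities hold for both curves, with the right sides evaluated in the corresponding row of §2.1:
$$\begin{gathered}
c_1(E_1)=4b+\sigma_1,\qquad c_1(E_2)=14b+3\sigma_1,\\[2pt]
\begin{pmatrix}N_1\\N_2\\N_3\end{pmatrix}=
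\begin{pmatrix}20&6&1\\112&32&5\\330&92&14\end{pmatrix}
\begin{pmatrix}\rho\\ \tau\\ \tfrac12(\sigma_1^2+\sigma_2)\end{pmatrix},\\[2pt]
e_3=\sigma_3-\rho\sigma_1 .
\end{gathered}\tag{5}$$
To check the middle line, note that $\frac12(\sigma_1^2+\sigma_2)=\sum\ell_i^2$, and that the $m$-th row of the matrix is
$$\Big(\sum_{j=0}^{3m}(3m-2j)^2,\quad \sum_{j=1}^m2j(m+2j),\quad \sum_{j=1}^m j^2\Big).$$

The first two linear systems in (5) have determinants $-2$ and $-4$. So (5) can be solved uniquely, first for $b,\sigma_1$, then for $\rho,\tau,\sigma_2$, and then for $\sigma_3$. The solutions are polynomials in the Chern classes of $E_1,E_2,E_3$. We use these polynomials to **define** six classes in $H^*(X_n)$.

Let $P$ be the polynomial ring on the six generators. For $p<n$, the composite
$$P_p\longrightarrow H^{2p}(X_n)\xrightarrow{\ \operatorname{res}\ }B_p$$
is, by construction, the quotient map $P_p\to R_p$ followed by $\epsilon$. By Lemma 1 its rank is $\dim R_p$. By Lemma 2 the middle space has dimension at most $\dim R_p$. Hence the first arrow is surjective, the second is injective, and $H^{2p}(X_n)\cong R_p$.

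The bundles $E_m$ are compatible with the inclusions $X_n\subset X_{n+1}$, so these isomorphisms are too. Odd cohomology vanishes in the limit by Lemma 2. This proves (A). ∎

## 3. Proof of (B)

From now on coefficients are complex and $n\ge2$.

### 3.1. The objects in the statement

Let $\mathbb G_m$ act on $X_n$ by $s_\nu\mapsto\lambda^\nu s_\nu$. Let $V$ be the vector field of the linear flow $\dot s_\nu=s_{\nu+1}$, where $s_{n+1}=0$. The flow also induces a vector field $U$ on the universal curve lifting $V$, and an operator $\widetilde V$ on $E_m$ satisfying $\widetilde V(ae)=V(a)e+a\widetilde V(e)$. All three raise $\mathbb G_m$-weights by 1.

Let $T_n$ parametrize stable maps for which the zero scheme of $s_0$ consists of three reduced points at which $s_1\ne0$, together with an ordering $p_1,p_2,p_3$ of those points. It is a finite étale cover of an open substack of $X_n$. Lemma 4 will identify it with the affine chart of [BO].

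The Koszul complex $K_V$ has $\Omega^p$ in degree $-p$, and its differential is contraction with $V$. It is $\mathbb G_m$-equivariant once $\Omega^p$ is given the extra weight $p$.

We recall the Akyildiz–Carrell identification [AC]. The connected group $\mathbb G_m$ acts trivially on $H^*(X_n)$, and hence on its Hodge pieces. So the term $H^q(X_n,\Omega^p)$ of the hypercohomology spectral sequence has pure weight $p$. All differentials therefore vanish, and the weights split the filtration. This gives an isomorphism of graded rings
$$\mathbb H^0(X_n,K_V)=\bigoplus_pH^p(X_n,\Omega^p).$$
For $p<n$ the $p$-th summand is all of $H^{2p}(X_n)$, since that group is spanned by products of Chern classes.

Restriction to $T_n$ maps this ring to $\mathbb H^0(T_n,K_V)$. The ring $\mathbb H^0(T_\infty,K_V)$ and the map $\Phi$ are the degreewise limits over $n$.

Let $Z_n\subset T_n$ be the zero scheme of $V$. The following lemma is the Carrell–Lieberman formula [CL] in the graded form used in [BO].

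**Lemma 3.** *The image of $k!\,\mathrm{ch}_k(E_m)$ in $\mathcal O(Z_n)$ is $\operatorname{tr}\big((\widetilde V|_{Z_n})^k\big)$.*

*Proof.* Choose connections $\nabla_\alpha$ on $E_m$ over an étale affine cover of $X_n$. The Čech cochain
$$(\widetilde V-\iota_V\nabla_\alpha,\ \nabla_\beta-\nabla_\alpha)$$
is a cocycle for $K_V\otimes\operatorname{End}E_m$. Changing the connections changes it by a coboundary, so it defines a canonical class $c$. An element $\lambda\in\mathbb G_m$ takes the cocycle to $\lambda$ times the cocycle of the translated connections. So $c$ has weight 1.

Thus $\operatorname{tr}(c^k)$ has weight $k$. Its leading term in $H^k(\Omega^k)$ is the trace of the $k$-th power of the Atiyah class $[\nabla_\beta-\nabla_\alpha]$. With the usual normalization of Chern classes, this is $k!\,\mathrm{ch}_k(E_m)$. Hence $\operatorname{tr}(c^k)$ corresponds to $k!\,\mathrm{ch}_k(E_m)$ under the identification above. Finally, $c$ restricts to $\widetilde V$ on $Z_n$. ∎

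### 3.2. Coordinates

On $T_n$, use $s_0$ to identify $L$ with $\mathcal O(p_1+p_2+p_3)$, and put $\varphi_\nu=s_\nu/s_0$. Sections $g$ of $E_m$ become functions with poles at the $p_i$. The Leibniz rule gives
$$U\varphi_1=\varphi_2-\varphi_1^2,\qquad \widetilde Vg=Ug+m\varphi_1g .\tag{6}$$

Since the curves have genus 0, there is a unique section $f_i$ of $\mathcal O(p_i)$ on the universal curve that has the same polar part as $\varphi_1$ at $p_i$ and satisfies $f_i(p_{i+1})+f_i(p_{i-1})=0$. Put $q_i=f_i(p_{i+1})$.

The sections $1$ and $f_i^j$ $(1\le j\le m)$ form a basis of $E_m$, as their polar parts show. In particular we can write uniquely
$$\varphi_1=b+\sum_i f_i,\qquad \varphi_\nu=b_\nu+\sum_i r_{\nu i}f_i\quad(2\le \nu\le n).$$

**Lemma 4.** *The functions $b,q_i,b_\nu,r_{\nu i}$ define an isomorphism $T_n\cong\mathbb A^{4n}$.*

*Proof.* The degree of $L$ on a component is the number of points $p_i$ on it. By the list in §2.2, $C$ has a central component $C_0$ with three distinguished points. The $i$-th is either $p_i$ or the node of a tail carrying $p_i$. Choose the coordinate $z$ on $C_0$ that puts these points at $0,1,\infty$.

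If $p_i\in C_0$, then $q_i\neq0$ and $f_i$ is constant on each tail. On $C_0$ it is given by
$$f_1=q_1\frac{2-z}{z},\qquad f_2=q_2\frac{z+1}{z-1},\qquad f_3=q_3(1-2z).\tag{7}$$
If $p_i$ lies on a tail, then $f_i$ is constant off that tail, and hence zero there. So $q_i=0$, formula (7) still holds, and $f_i$ identifies the tail with $\mathbb P^1$.

Thus for every $q\in\mathbb C^3$ there is exactly one $(C,p_i,f_i)$, up to unique isomorphism. The other coordinates are arbitrary, because $1$ and $\varphi_1$ already generate $L$. So $T_n$ is a smooth separated algebraic space of dimension $4n$ mapping bijectively to $\mathbb A^{4n}$. By Zariski's main theorem in characteristic zero, this map is an isomorphism. ∎

These are the coordinates and the universal map of [BO]. The weights of $b,q_i,b_\nu,r_{\nu i}$ are $1,1,\nu,\nu-1$. As in [BO], we replace the coordinate $r_{2i}$ by
$$\ell_i=r_{2i}-2b-4\theta_i .$$

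### 3.3. The vector field

**Lemma 5.** *We have $Vq_i=\ell_iq_i$ and*
$$Uf_i=\ell_if_i+\rho-(f_i-\theta_i)^2.\tag{8}$$

*Proof.* It suffices to work on the dense open set $q_1q_2q_3\ne0$. There the universal curve is a product with $\mathbb P^1$, and $U=V+\partial$, where $\partial=a(z)\,d/dz$ and $\deg a\le2$.

Comparing the double poles at $0,1,\infty$ in $U\varphi_1=\varphi_2-\varphi_1^2$ shows that $a(0)=2q_1$, $a(1)=2q_2$, and the coefficient of $z^2$ is $2q_3$. So
$$a(z)=2\big(q_3z^2+(q_2-q_1-q_3)z+q_1\big).$$
The quadratic in parentheses has discriminant $\rho$. Differentiating (7) and completing the square gives
$$\partial f_i=\rho-(f_i-\theta_i)^2.\tag{9}$$
Also $Vf_i=(Vq_i/q_i)f_i$ by (7).

Near $p_i$ we have $\varphi_1=f_i+(b+\theta_i)+O(1/f_i)$. Expand the same identity $U\varphi_1=\varphi_2-\varphi_1^2$ in the local parameter $1/f_i$ and compare the coefficients of $f_i$:
$$Vq_i/q_i+2\theta_i=r_{2i}-2(b+\theta_i).$$
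Hence $Vq_i=\ell_iq_i$, and (8) follows from (9). ∎

Let $M_m$ be the matrix of $\widetilde V$ in the basis $1,f_i^j$. By (6) and (8), $\widetilde V$ sends each basis element to a polynomial in the $f_i$ over $\mathbb C[b,q,\ell]$. Formula (7) gives
$$(f_i-q_i)(f_{i+1}+q_{i+1})=-4q_iq_{i+1},$$
which eliminates all mixed monomials. So $M_m$ has entries in $\mathbb C[b,q,\ell]$ and does not depend on $n$.

Since $T_n$ is affine, $\mathbb H^0(T_n,K_V)=\mathcal O(Z_n)$. Let $r_\nu$ be the coordinate column of $\varphi_\nu$ in the basis $1,f_1,f_2,f_3$. The equation $\widetilde Vs_\nu=s_{\nu+1}$ reads $Vr_\nu=r_{\nu+1}-M_1r_\nu$. The equations of $Z_n$ are therefore as follows:

- $Vq_i=0$ says that $q_i\ell_i=0$;
- $Vb=0$ eliminates $b_2$;
- $Vr_\nu=0$ for $2\le\nu<n$ successively eliminates $r_3,\dots,r_n$;
- $Vr_n=0$ gives four equations, of degrees $n+1,n,n,n$.

Thus $\mathcal O(Z_n)$ agrees with $A$ in degrees less than $n$, and $\mathbb H^0(T_\infty,K_V)=A$. By Lemma 3,
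$$\Phi\big(k!\,\mathrm{ch}_k(E_m)\big)=\operatorname{tr}M_m^k\in A.\tag{10}$$

### 3.4. The eigenvalues

**Lemma 6.** *Fix a complex point of $\operatorname{Spec}A$. After a cyclic relabelling, and for a suitable number $u$, the polynomials (1) take the values in one row of the table in §2.1. For every $m$, the eigenvalues of $M_m-mb$ are the corresponding list (4).*

*Proof.* Let $I=\{i:q_i=0\}$ index the tails of the curve $C$ with parameter $q$. For $k\notin I$ we have $\ell_k=0$. Regard $M_m$ as an endomorphism of $H^0(C,L^m)$.

*The tails.* Let $i\in I$. Then $\rho=\theta_i^2$, the function $f_i$ vanishes off its tail, and $\varphi_1=b+\theta_i+f_i$ on that tail. By (6) and (8),
$$(M_m-mb)f_i^j=\big((m+2j)\theta_i+j\ell_i\big)f_i^j+(m-j)f_i^{j+1}\qquad(1\le j\le m).$$
So each tail gives an invariant subspace, with eigenvalues
$$(m+2j)\theta_i+j\ell_i\qquad(1\le j\le m).\tag{11}$$

The quotient by these subspaces is $H^0(C_0,L^m)$. On it, $M_m$ acts as $\partial+m\varphi_1$, because (9) holds on $C_0$ for all $q$. If $I=\{1,2,3\}$, then all $\theta_i$ vanish and the quotient is a line on which $M_m=mb$. This gives the star row and the star list.

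*The central component.* Otherwise, relabel cyclically so that $I$ is $\{1,2\}$, $\{1\}$ or $\emptyset$. Choose $u$ with $u^2=\rho$, taking $u=\theta_1$ if $1\in I$. If $I=\{1,2\}$, then $\theta_2=-u$. In all three cases $\ell_3=0$ and $\tau=u(\ell_1-\ell_2)$, so (1) takes the values of the chain row.

For each $k\notin I$, the function $f_k$ is a coordinate on $C_0$, and (9) says
$$\partial=\big(u^2-(f_k-\theta_k)^2\big)\,\frac{d}{df_k}.$$
So $\partial$ has a unique zero with linear part $-2u$. At that zero, $f_k=\theta_k+u$ for every $k\notin I$, and therefore $\varphi_1=b+v$, where $v=\sum_{k\notin I}(\theta_k+u)$.

Filter $H^0(C_0,L^m)$ by order of vanishing at this point. Then $M_m-mb$ is triangular, with eigenvalues
$$mv-2ju\qquad\big(0\le j\le m(3-|I|)\big).\tag{12}$$
Using $\sum\theta_i=0$, we check the three cases.

- If $I=\{1,2\}$, then $v=u$. The values (12) and (11) are the three families of the chain list.
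- If $I=\{1\}$, then $v=u$ and $\ell_2=0$. The values (12) are the first and third families, and (11) is the second.
- If $I=\emptyset$, then $v=3u$ and $\ell_1=\ell_2=0$. The values (12) are the whole chain list. ∎

### 3.5. Conclusion

By (10), evaluating $\Phi$ at a point of $\operatorname{Spec}A$ replaces the Chern roots of $E_m$ by the eigenvalues of $M_m$. Our six classes were defined by solving (5). Lemma 6 therefore shows that their images under $\Phi$ agree with the polynomials (1) at every point. The ring $A$ is reduced, since its ideal is generated by squarefree monomials. So the images equal the polynomials (1).

Finally, compose $\Phi$ with restriction to the two subspaces $\{q_1=q_2=\ell_3=0\}$ and $\{q=0\}$ of $\operatorname{Spec}A$. Under (A), the composite is $\epsilon\otimes\mathbb C$, which is injective by Lemma 1. Hence $\Phi$ is injective. This proves (B). ∎

## References

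[AC] E. Akyildiz and J. B. Carrell, *Cohomology of projective varieties with regular $SL_2$ actions*, Manuscripta Math. 58 (1987).

[At] M. F. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. 85 (1957).

[AB] M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London A 308 (1983).

[BM] K. Behrend and Yu. Manin, *Stacks of stable maps and Gromov–Witten invariants*, Duke Math. J. 85 (1996).

[BO] K. Behrend and A. O'Halloran, *On the cohomology of stable map spaces*, Invent. Math. 154 (2003); arXiv:math/0202288.

[F] D. Fulghesu, *The Chow ring of the stack of rational curves with at most 3 nodes*, arXiv:0901.1209.

[FP] W. Fulton and R. Pandharipande, *Notes on stable maps and quantum cohomology*, in Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 2.

[GP] E. Getzler and R. Pandharipande, *The Betti numbers of $\overline M_{0,n}(r,d)$*, J. Algebraic Geom. 15 (2006).

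[KM] Y.-H. Kiem and H.-B. Moon, *Moduli space of stable maps to projective space via GIT*, Internat. J. Math. 21 (2010); arXiv:0711.4929.

[K] M. Kontsevich, *Enumeration of rational curves via torus actions*, in The Moduli Space of Curves, Birkhäuser, 1995.

[MM] A. M. Mustaţă and A. Mustaţă, *Tautological rings of stable map spaces*, Adv. Math. 217 (2008); arXiv:math/0607432.

[P] R. Pandharipande, *The Chow ring of the nonlinear Grassmannian*, J. Algebraic Geom. 7 (1998).
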